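\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}

\title{Sharp Asymptotics for Ramsey Numbers of Monotone Paths\\ and for High-Dimensional Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_k(d,n)$ be the $d$-color Ramsey number of the $k$-uniform monotone path with $n$ edges. Moshkovitz and Shapira showed that $N_3(d,n)-1$ counts the antichains of the grid $\{0,\ldots,n-1\}^d$. Writing $W$ for the width of this grid, the best estimate valid for all $n$, due to Falgas-Ravry, R\"aty and Tomon, is $\log_2N_3(d,n)=(1+O(\log^3d/d))W$. We prove the following.
\begin{itemize}
\item The relative error is $2^{-\Theta(d)}$, as Falgas-Ravry et al.\ suggested. In fact we determine it up to a factor $1+e^{-\Omega(d)}$, uniformly in $n$.
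\item For every fixed $n$ we determine $N_3(d,n)$ itself up to a factor $1+o(1)$. This was known only for $n=2$ and $n=3$.
\item We show that $\log_2N_4(2,n)=(\sqrt3/\pi+o(1))4^n/n^2$, answering a question of Moshkovitz and Shapira.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{monotone path} of length $n$ in a $k$-uniform hypergraph on $\{1,\ldots,N\}$ consists of the $n$ edges $\{x_i,\ldots,x_{i+k-1}\}$ given by a sequence $x_1<\cdots<x_{n+k-1}$. Let $N_k(d,n)$ be the least $N$ for which every $d$-coloring of the $k$-subsets of $\{1,\ldots,N\}$ yields such a path in one color. The two classical results of Erd\H{o}s and Szekeres~\cite{ES} correspond to $N_2(2,n)$ and $N_3(2,n)$, and the general problem was posed by Fox, Pach, Sudakov and Suk~\cite{FPSS}.

Order $\cP=\{0,\ldots,n-1\}^d$ coordinatewise, and let $A$ be the number of its down-sets. Equivalently, $A$ counts the antichains of $\cP$, or the $(d-1)$-dimensional partitions in a box of side $n$. The main theorem of Moshkovitz and Shapira~\cite{MS}, together with the bounds they drew from it, reads
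\begin{equation}\label{eq:MS}
N_3(d,n)=A+1,\qquad \tfrac23n^{d-1}/\sqrt d\le\log_2N_3(d,n)\le2n^{d-1}.
\end{equation}

\subsection{Antichains in the grid}

Put $|x|=\sum_ix_i$, $R=d(n-1)$ and $m=\lfloor R/2\rfloor$. The \emph{levels} of $\cP$ are the sets $L_k=\{x:|x|=k\}$, and we write $\ell_k=|L_k|$. The \emph{middle levels} $L_m$ and $L_{R-m}$ are the largest, and we denote their size by $W$. Clearly $A\ge2^W$. Kleitman~\cite{Kl} proved that $\log_2A\sim W$ when $n=2$, and Moshkovitz and Shapira asked whether this persists for all $n$ as $d\to\infty$. After partial results (see~\cite{PZ,PST}), Falgas-Ravry, R\"aty and Tomon~\cite{FRT} proved that
\[
(1+2^{-O(d)})W\le\log_2A\le\big(1+O(\log^3d/d)\big)W,
\]
and tentatively conjectured that the lower bound is closer to the truth.

To our knowledge this has been confirmed for only two values of $n$. Korshunov~\cite{Ko} and Sapozhenko~\cite{Sa} found the asymptotics of $A$ for $n=2$, and Jenssen, Park and Sarantis~\cite{JPS} recently did so for $n=3$.

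\subsection{Our results}

For $J\subseteq L_{m-1}\cup L_{m+1}$ let $N(J)$ be the set of points of $L_m$ comparable with some point of $J$, and put
\[
T=\sum_{y\in L_{m-1}\cup L_{m+1}}2^{-|N(y)|}.
\]
Thus $T$ is the sum of the coefficients of $z^{m+1}$ and of $z^{R-m+1}$ in $(1+\frac12(z+\cdots+z^{n-1}))^d$. Our main result identifies $T$ as the second-order term, with no assumption on the relative size of $n$ and $d$.

\begin{theo}\label{theo:main}
There is an absolute constant $c>0$ such that, uniformly over all $d,n\ge2$,
\[
\ln N_3(d,n)=W\ln2+\big(1+O(e^{-cd})\big)T.
\]
\end{theo}

We have $d/2\le|N(y)|\le d$, and double counting gives $\ell_{m+1}\ge W/2$. Hence
\begin{equation}\label{eq:T}
2^{-d-1}W\le T\le2^{1-d/2}W,
\end{equation}
and the conjecture of~\cite{FRT} follows.

\begin{coro}
For all sufficiently large $d$ and all $n\ge2$ we have $\log_2N_3(d,n)=(1+2^{-\Theta(d)})W$.
\end{coro}

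For fixed $n$ we can dispense with the logarithm. Define $T_1=T,T_2,T_3,\ldots$ by the formal identity
\[
\sum_{j\ge1}T_jz^j=\ln\sum_J2^{-|N(J)|}z^{|J|},
\]
where $J$ ranges over the antichains in $L_{m-1}\cup L_{m+1}$. Note that $T_j$ involves only sets of at most $j$ points.

\begin{theo}\label{theo:fixed}
Fix $n\ge2$, put $h=\lfloor2\log_2n\rfloor$, and let $\kappa\in\{1,2\}$ be the number of middle levels. Then, as $d\to\infty$,
\[
N_3(d,n)=(\kappa+o(1))\,2^W\exp(T_1+\cdots+T_h).
\]
\end{theo}

The proofs in~\cite{Sa,JPS} rely on vertex expansion between levels, which degenerates as $n$ grows. We instead build containers from the $6$-cycles of the grid, and pay for them using a random chain. Several ingredients are borrowed. The chain is Harper's~\cite{Ha}, and the idea of spreading it evenly over the edges is from~\cite{FRT}; we also need lower bounds on its probabilities. The passage from a rough approximation to a container follows Sapozhenko~\cite{Sa} and Kleitman and Winston~\cite{KW}. The use of short cycles and of small components to approximate a boundary is modeled on work of Galvin and Kahn~\cite{GK} and Peled and Spinka~\cite{PS} in $\mathbb Z^d$. The last step of Theorem~\ref{theo:fixed} uses the cluster expansion, as in~\cite{JP,JPS}.

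\subsection{Higher uniformity}

It is also shown in~\cite{MS} that $N_4(2,n)-1$ is the number of antichains in the lattice $L(n,n)$ of Young diagrams inside an $n\times n$ square. The bounds obtained there place $\log_2N_4(2,n)$ between $\Omega(4^n/n^2)$ and $O(4^n/\sqrt n)$, and its asymptotics were left open (see also the survey~\cite{Ba}). A simpler argument with random chains settles this.

\begin{theo}\label{theo:four}
As $n\to\infty$ we have $\log_2N_4(2,n)=\big(\frac{\sqrt3}{\pi}+o(1)\big)4^n/n^2$.
\end{theo}

\paragraph*{Organization:}
Theorems~\ref{theo:main} and~\ref{theo:fixed} are proved in Section~\ref{sec:three}, and Theorem~\ref{theo:four} in Section~\ref{sec:four}. Section~\ref{sec:end} lists some open problems.

\section{Sharp Bounds for $3$-Uniform Hypergraphs}\label{sec:three}

We use the classical facts that the level sizes of a grid are symmetric and log-concave~\cite{An}, and that a grid can be partitioned into symmetric saturated chains~\cite{BTK}. Clearly $n^{d-1}/d\le W\le n^{d-1}$. For bounded $d$, Theorem~\ref{theo:main} follows from (\ref{eq:MS}) and (\ref{eq:T}), so we assume that $d$ is large.

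Put $\eps=10^{-5}$ for Theorem~\ref{theo:main}, and $\eps=10^{-5}/n$ for Theorem~\ref{theo:fixed}. Implied constants, and the positive constant $c$, which may change from line to line, depend only on $\eps$. The notation $o(\cdot)$ refers to $d\to\infty$, and in the proof of Theorem~\ref{theo:main} it is uniform in $n$. A quantity is \emph{negligible} if it is $O(e^{-cd}T)$.

A point $x$, or its level, is \emph{central} if $\eps R\le|x|\le(1-\eps)R$. An \emph{edge} of $\cP$ is a pair $(x,x+e_i)$, and distance means $\ell_1$-distance unless stated otherwise. A \emph{boundary edge} of a down-set is an edge with exactly one end in it.

\subsection{The lower bound}\label{sub:lower}

Let $J\subseteq L_{m-1}\cup L_{m+1}$ be an antichain. The number of down-sets $D$ with
\begin{equation}\label{eq:regular}
D\setminus L_m=\{x:|x|<m\}\mathbin{\triangle}J
\end{equation}
is $2^{W-|N(J)|}$, since the points of $N(J)$ are forced and the rest of $L_m$ is free. Put $p_y=2^{-|N(y)|}\le2^{-d/2}$. Then $A\ge2^W\sum_J\prod_{y\in J}p_y$, where the sum is over the sets $J$ whose members have pairwise disjoint $N(y)$.

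Build up this sum by allowing the points $y$ one at a time. Each $y$ conflicts with at most $2d^2$ others, and forbidding a point $y'$ divides the sum by at most $1+p_{y'}$. So allowing $y$ multiplies the sum by at least $1+p_y(1+2^{-d/2})^{-2d^2}$. Hence
\[
\ln A\ge W\ln2+\big(1-O(d^22^{-d/2})\big)T.
\]

\subsection{A random chain}

Let $\ell^j_s$ be the size of level $s$ in $\{0,\ldots,n-1\}^j$.

\begin{lemma}\label{lem:levels}
If $j$ exceeds a suitable constant and $\eps/4\le s/(j(n-1))\le1-\eps/4$, then
\[
\ln\frac{(\ell^j_s)^2}{\ell^j_{s-1}\ell^j_{s+1}}=\Theta\Big(\frac1{jn^2}\Big)\qquad\text{and}\qquad\Big|\ln\frac{\ell^j_{s+1}}{\ell^j_s}\Big|=O\Big(\frac1n\Big).
\]
In particular, every non-middle level of $\cP$ has size at most $(1-c/(dn^2))W$.
\end{lemma}

\begin{proof}
Let $X\in\{0,\ldots,n-1\}$ have $\Pr(X=t)\propto e^{\theta t/n}$ and mean $s/j$. Comparison with a geometric variable gives $|\theta|=O(1)$. So all these probabilities are $\Theta(1/n)$, and $v=\operatorname{Var}X=\Theta(n^2)$.

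Let $\chi$ be the characteristic function of $X-s/j$. For $|u|\le\pi$ we have $|\chi(u)|\le1-c\min(1,n^2u^2)$, by comparison with the uniform distribution, and $|\chi(u)|=O(1/(n|u|))$, by summing the geometric series. Thus for $i\le2$ the integral of $|u|^i|\chi(u)|^j$ over $M/\sqrt{jv}<|u|\le\pi$ is an arbitrarily small multiple of $(jv)^{-(i+1)/2}$ once $M$ and $j$ are large. For $|u|\le M/\sqrt{jv}$ we have $\chi(u)^j=e^{-jvu^2/2}+o(1)$ as $j\to\infty$.

Let $f$ be the mass function of a sum of $j$ independent copies of $X$. Fourier inversion now gives, as $j\to\infty$ and uniformly in $n$ and $s$,
\[
f(s)\sim(2\pi jv)^{-1/2},\qquad f(s\pm1)-f(s)=o\Big(\frac1{jv}\Big),\qquad2f(s)-f(s-1)-f(s+1)\sim\frac{f(s)}{jv}.
\]
Hence $f(s)^2-f(s-1)f(s+1)\sim f(s)^2/(jv)$. As $f(t)\propto e^{\theta t/n}\ell^j_t$, this proves the first estimate. The other assertions follow by summing it outwards from the center of symmetry.
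\end{proof}

For an edge $e=(x,x+e_i)$ put $\phi(e)=\phi(x_i)$, where $\phi(t)=(t+1)(n-1-t)/n^2$.

\begin{lemma}\label{lem:chain}
Every grid $\{0,\ldots,n-1\}^j$ has a random maximal chain that meets each level in a uniformly distributed point. In $\cP$ it can be chosen so that the weights
\[
w(e)=\min(\ell_k,\ell_{k+1})\Pr(e\text{ is on the chain})\le1\qquad(e\text{ between }L_k\text{ and }L_{k+1})
\]
satisfy $c\phi(e)/d\le w(e)\le O\big((1+\phi(e)\ln d)/d\big)$ whenever both ends of $e$ are central.
\end{lemma}

\begin{proof}
Let $p_{j,s}(t)\propto\ell^{j-1}_{s-t}$ be the law of the last coordinate of a uniform point of level $s$ in dimension $j$, and let $F_{j,s}$ be its distribution function. Comparing likelihood ratios and using log-concavity, we get $F_{j,s}(t-1)\le F_{j,s+1}(t)\le F_{j,s}(t)$. Therefore
\[
\rho_j(s,t)=\frac{F_{j,s}(t)-F_{j,s+1}(t)}{p_{j,s}(t)}\in[0,1].
\]
To move up from $x$, scan the coordinates from last to first. At coordinate $j$, increase $x_j$ and stop with probability $\rho_j(x_1+\cdots+x_j,x_j)$. This takes a uniform point of one level to a uniform point of the next. Indeed, the last coordinate acquires the correct law, and given its new value the other coordinates are uniform, either because they were untouched or by induction on the dimension. In $\cP$ we put the coordinates in a fresh uniformly random order before each move.

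Call $(j,s)$ \emph{good} if $j$ exceeds a large constant and $\eps/2\le s/(j(n-1))\le1-\eps/2$. For a good pair put $p=p_{j,s}$ and $g=p_{j,s+1}/p$. By Lemma~\ref{lem:levels}, $p(t)=\Theta(1/n)$ and $\ln g(t+1)-\ln g(t)=\Theta(1/(jn^2))$. Since $\sum p(t)g(t)=1$, it follows that $g=\Theta(1)$ and
\[
F_{j,s}(t)-F_{j,s+1}(t)=\sum_{u\le t<u'}p(u)p(u')\big(g(u')-g(u)\big)=\Theta\Big(\frac{\phi(t)}{jn}\Big).
\]
So $\rho_j(s,t)=\Theta(\phi(t)/j)$.

Now let $x$ be central. Given that coordinate $i$ is placed in position $j$, the corresponding pair is good with probability $1-O(e^{-cj})$, by Hoeffding's inequality for sampling without replacement. So coordinate $i$ is increased with probability at most
\[
\frac1d\sum_jO\big(e^{-cj}+\phi(x_i)/j\big)=O\big((1+\phi(x_i)\ln d)/d\big).
\]
On the other hand, with probability at least $1/3$ its position is at least $d/2$ and the pairs at all positions $j\ge d/2$ are good. The scan then reaches it with probability at least $(1-O(1/d))^d\ge c$, and increases it with probability at least $c\phi(x_i)/d$. Finally, $w(e)$ is the transition probability multiplied by $\min(1,\ell_{k+1}/\ell_k)=\Theta(1)$.
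\end{proof}

\begin{lemma}\label{lem:cheeger}
Let $S\subseteq L_k$, and suppose that $b$ pairs $\{x,x+e_i-e_j\}\subseteq L_k$ have exactly one point in $S$. Then $\min(|S|,|L_k\setminus S|)\le2nb$.
\end{lemma}

\begin{proof}
Let $f_j$ be the conditional expectation of $1_S$ on $L_k$, given the first $j$ coordinates. Fix the first $j-1$ coordinates. Let $U_t$ be the set of the corresponding points with $x_j=t$, let $g_t$ be the density of $S$ in $U_t$, and let $b_t$ count the split pairs between $U_t$ and $U_{t+1}$.

The nonempty sets $U_t$ are consecutive levels of a smaller grid. The coupling given by Lemma~\ref{lem:chain} therefore shows that $\max(|U_t|,|U_{t+1}|)\,|g_t-g_{t+1}|\le b_t$. If $U_r$ is the largest of these sets, unimodality gives $|U_t||g_t-g_r|\le\sum_ub_u$ for every $t$. So the sum of $|f_j-f_{j-1}|$ over $\bigcup_tU_t$ is at most $2n\sum_ub_u$.

Summing over all $j$ and all prefixes counts each split pair once. Hence $2|S||L_k\setminus S|/\ell_k=\|f_d-f_0\|_1\le2nb$.
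\end{proof}

\subsection{Trimming the grid}

Edges close to the faces of $\cP$ have small weight and need separate treatment. Put
\[
\eta=d^{-0.1},\qquad a=\lfloor\eta n\rfloor,\qquad\sigma=1/\sqrt{\ln d}.
\]
A value is \emph{inner} if it lies in $[a,n-1-a]$, and \emph{outer} otherwise. It is a \emph{fringe} value if it is outer or equals $a$ or $n-1-a$. An edge is \emph{heavy} if both values of its varying coordinate are inner, and \emph{light} otherwise. Heavy edges have $\phi\ge\eta/2$ and light edges have $\phi\le\eta$. The components of the graph of heavy edges are subgrids, which we call \emph{boxes}.

\emph{Delete} every edge whose varying coordinate takes one inner and one outer value and whose ends have at least $\sigma d$ fringe coordinates. Let $V$ be the set of central points with at most $\sigma d$ outer coordinates, and let $G$ be the graph of undeleted edges inside $V$. Then:
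\begin{itemize}
\item[(G1)] Every edge from $V$ to a central point outside $V$ is deleted.
\item[(G2)] Every $x\in V$ has at most $\sigma d$ light edges of $G$ going up, and at most $\sigma d$ going down.
\item[(G3)] Every $x\in V$ has at least $\eps d/2$ heavy edges of $\cP$ going up, and at least $\eps d/2$ going down.
\end{itemize}
For (G2), either $x$ has fewer than $\sigma d$ fringe coordinates, or all its undeleted light edges vary an outer coordinate of $x$. For (G3), the coordinates that cannot be decreased along a heavy edge contribute at most $(\sigma+2\eta)R$ to $|x|\ge\eps R$; the other direction is symmetric.

Put $\xi=0$ if $a=0$, and $\xi=2d\,n^{d-1}2^d(4\eta)^{\sigma d-2}$ otherwise. Then $\xi=e^{-\omega(d)}W$ is negligible. When $a\ge1$ there are at most $4\eta n$ fringe values. So in all cases at most $\xi$ edges are deleted, and at most $n\xi$ central points lie outside $V$.

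\begin{lemma}\label{lem:trace}
The logarithm of the number of sets $D\setminus V$, where $D$ is a down-set, is negligible. So are the sizes of the two lowest and the two highest central levels.
\end{lemma}

\begin{proof}
Split $\cP$ into planes by fixing $x_3,\ldots,x_d$. A plane has at most $4^n$ down-sets, and at most $n$ points in each level. At most $\xi/n$ planes contain a point with more than $\sigma d$ outer coordinates. The number of planes meeting a level $k\le2\eps R$ is at most
\[
\binom{d-2+\lfloor2\eps R\rfloor}{d-2}\le\big((1+\alpha)(1+1/\alpha)^\alpha\big)^{d-2}\le\max(1.1,n/10)^{d-2},\qquad\alpha=3\eps(n-1),
\]
and the same holds for $k\ge(1-2\eps)R$. Finally, $n\max(1.1,n/10)^{d-2}$ is negligible. This follows from (\ref{eq:T}) if $n\ge3$, and from $T\ge2^{-d/2-2}W$ if $n=2$.
\end{proof}

We now turn down-sets into independent sets. Each $x\in V$ has two \emph{literals}: $x^+$, standing for $x\in D$, and $x^-$, standing for $x\notin D$. Let $H$ be the bipartite graph on the literals with an edge $x^-y^+$, of weight $w(x,y)$, for every edge $(x,y)$ of $G$ with $x<y$. Let $H_0$ be its subgraph of heavy edges, with degree function $\deg_0$. For a down-set $D$, the set $I(D)$ of true literals is independent in $H$.

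By (G3), the isolated vertices of $H_0$ are the positive literals of the lowest central level and the negative literals of the highest one, and all other degrees lie in $[\eps d/2,d]$. Two literals have at most one common neighbor in $H_0$. If they have one, we call them \emph{companions}.

The letter $\zeta$ will denote any quantity that is negligible, and is moreover $O(d)$ when $n$ is fixed. Each nontrivial component of $H_0$ corresponds to two consecutive levels of a box. If $a=0$ there is just one box. Otherwise $n\ge d^{0.1}$, and each box meeting $V$ has at least $(n/2)^{d/2}$ points. In both cases $H_0$ has at most $\zeta$ nontrivial components.

\subsection{Containers}

We first set aside the scattered defects of a down-set, which will account for the term $T$. We write $H_0-Q$ for the set of edges of $H_0$ with no end in $Q$, and similarly for $H$.

\begin{lemma}\label{lem:clean}
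For every down-set $D$ there is a maximal independent set $Q$ of $H_0$ with the following properties, where $J=I(D)\setminus Q$.
\begin{itemize}
\item[(i)] Every non-isolated $v\in Q$ has more than $\sqrt d$ companions in $Q$.
\item[(ii)] Each $v\in J$ has a set $\Pi_v$ of at least $\deg_0(v)-3\sqrt d$ neighbors in $H_0$, such that these sets are pairwise disjoint and their points have both literals in $Q$.
\item[(iii)] Every point of $V$ has a literal in $Q$.
\item[(iv)] Every edge of $H_0-Q$ is within distance $2$ of a boundary edge of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $Q=I(D)$, and make the following moves in $H_0$ for as long as possible:
\begin{itemize}
\item add a literal that has no neighbor in $Q$;
\item take a non-isolated $v\in Q$ with at most $\sqrt d$ companions in $Q$, and replace it by the set $\Pi'_v$ of those of its neighbors that have no other neighbor in $Q$.
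\end{itemize}
As $|\Pi'_v|\ge\deg_0(v)-\sqrt d$, every move increases $|Q|$. So we end with a maximal independent set satisfying (i).

The members of $\Pi'_v$ are pairwise companions, so none of them is ever removed. In particular the sets $\Pi'_v$ are disjoint. We also have
\begin{equation}\label{eq:clique}
\text{any set of pairwise companions in $J$ has size at most $\sqrt d+1$,}
\end{equation}
as one sees by considering the first of its members to be removed.

Let $v\in J$, say $v=y^+$. If $x^-\in\Pi'_v$ then $x\in D$. The corresponding literals $x^+$ are either all isolated or pairwise companions. By (\ref{eq:clique}), all but $\sqrt d+1$ of them lie in $Q$, which gives (ii).

Suppose that $y$ has no literal in $Q$, and say $y^+\in J$. By maximality, $y^-$ has an $H_0$-neighbor $(y+e_j)^+\in Q$. For each $(y-e_l)^-\in\Pi_{y^+}$ with $l\ne j$, both literals of $z_l=y+e_j-e_l$ have an $H_0$-neighbor in $Q$, so one of them is in $J$. But the literals $z_l^+$ are pairwise companions, and so are the $z_l^-$. This contradicts (\ref{eq:clique}) and proves (iii).

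Finally, an edge of $H_0-Q$ is either a boundary edge or has an end in $J$, say $y^+$. In the second case take $x^-\in\Pi_{y^+}$, so that $x\in D$. The $H_0$-neighbors of $x^-$ lie outside $Q$, and by (\ref{eq:clique}) they are not all in $J$. So some point covering $x$ is outside $D$.
\end{proof}

In the next two lemmas we ignore the isolated vertices of $H_0$, which belong to every maximal independent set. For a set $S$ of literals, let $\partial S$ consist of the edges of $H_0$ with both ends or neither end in $S$. Every cycle contains an even number of edges of $\partial S$. If a connected subgraph avoids $\partial S$, then $S$ meets it in one side of the bipartition.

A \emph{hexagon} is a $6$-cycle of $H_0$ on points
\[
x,\quad x+e_i,\quad x+e_i-e_l,\quad x+e_i+e_j-e_l,\quad x+e_j-e_l,\quad x+e_j,
\]
where $i,j,l$ are distinct. Let $\Gamma(e)$ be the set of edges that are disjoint from $e$ and share a hexagon with it. Note that $|\Gamma(e)|\le3d^2$.

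\begin{lemma}\label{lem:smooth}
For every set $S$ of literals there is a set $S'$ with $|\partial S'|\le|\partial S|$ and $|S\triangle S'|=O(|\partial S|/d)$ such that:
\begin{itemize}
\item[(a)] every $e\in\partial S'$ satisfies $|\Gamma(e)\cap\partial S'|\ge cd^2$ and $|\Gamma(\Gamma(e))\cap\partial S'|\ge cd^3$;
\item[(b)] all members of $S\triangle S'$, and all ends of edges of $\partial S'$, are within distance $O(d)$ of $\partial S$.
\end{itemize}
\end{lemma}

\begin{proof}
While some vertex has more than two thirds of its edges in $\partial S$, switch its membership in $S$. Each switch lowers $|\partial S|$ by at least $\eps d/6$. Let $S'$ be the final set.

Let $e=(x,x+e_i)\in\partial S'$. Each end of $e$ has at least $\eps d/6$ edges outside $\partial S'$. So for $cd^2$ pairs $(j,l)$, even if we forbid three given indices, the hexagon above exists and its two edges adjacent to $e$ are outside $\partial S'$. By parity, it contains an edge $e'\in\Gamma(e)\cap\partial S'$. The midpoint of $e'$ minus the midpoint of $e$ is one of
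\[
\tfrac12e_i+\tfrac12e_j-e_l,\qquad e_j-e_l,\qquad e_j-\tfrac12e_l-\tfrac12e_i.
\]
This determines $(j,l)$, and the first bound in (a) follows.

Now take a second step, from $e'$ to $e''$, with indices $j',l'\notin\{i,j,l\}$. There are $cd^4$ choices of $(j,l,j',l')$. The midpoints of $e$ and $e''$ differ in at most five coordinates, among them $j'$, $l'$ and at least one of $j,l$. So each $e''$ arises $O(d)$ times, which gives the second bound.

For (b), fix such a vertex $v$, and give each edge at distance $t$ from $v$ the mass $(2/3)^t$. Edges with a common end have masses within a factor $3/2$ of each other, so no switch increases the mass of $\partial S$. At some moment $\partial S$ had an edge at $v$, so its initial mass was at least $1$. But the edges at distance at least $t$ from $v$ have total mass at most
\[
2d\,(2/3)^{t/2}\sum_{z\in\mathbb Z^d}(2/3)^{\|z\|_1/2}\le2d\,(2/3)^{t/2}10^d,
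\]
which is less than $1$ for some $t=O(d)$.
\end{proof}

Put $\psi=d/\ln^2d$. Let $\mathcal Q_b$ be the family of the sets $Q$ given by Lemma~\ref{lem:clean}, over all down-sets, for which $|\partial Q|=|H_0-Q|=b$.

\begin{lemma}\label{lem:approx}
If $0<b<cd^{2.5}$ then $\mathcal Q_b$ is empty. For every $b>0$ there is a family of at most $\exp(O(bd^{-1.5})+\zeta)$ sets $C$, each inducing maximum degree less than $\psi$ in $H_0$, such that every $Q\in\mathcal Q_b$ is contained in one of them.
\end{lemma}

\begin{proof}
Let $Q\in\mathcal Q_b$ come from $D$, and let $Q'$ be given by Lemma~\ref{lem:smooth}. We write down a record from which a suitable $C\supseteq Q$ can be reconstructed, and we count the possible records. We use the fact that an $M$-set has at most $\theta^{-s}e^{\theta M}$ subsets of size at most $s$, for any $0<\theta\le1$.

\medskip\noindent\emph{Step 1: location.}
Let $Z$ consist of $Q\triangle Q'$ and the ends of the edges of $\partial Q'$. It is nonempty as $b>0$. We claim that the $H_0$-ball of radius $10$ around any $z\in Z$ contains either $cd^3$ edges of $\partial Q'$ or $cd^{1.5}$ members of $Q\triangle Q'$.

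If $\partial Q'$ meets the ball of radius $4$, this follows from Lemma~\ref{lem:smooth}(a). Otherwise $z\in Q\triangle Q'$, and $Q'$ meets that ball in one side of the bipartition. Since $Q$ is maximal, $z$ or one of its neighbors is a literal $v\in Q\setminus Q'$. By Lemma~\ref{lem:clean}(i), $v$ has $\lceil\sqrt d\rceil$ companions in $Q$. Their neighbors lie in $Q'\setminus Q$ and number at least $\eps d^{1.5}/2-d$. This proves the claim.

Let $Z_0$ be a maximal subset of $Z$ with pairwise $H_0$-distances greater than $20$. By the claim, $1\le|Z_0|\le s$, where $s=O(bd^{-2.5})$. This gives the first assertion of the lemma.

We record $Z_0$. If $n$ is fixed there are $e^{O(sd)}$ possibilities. In general, Lemmas~\ref{lem:smooth}(b) and~\ref{lem:clean}(iv) show that $Z_0$ lies within distance $O(d)$ of a set $B_0$ of at most $s$ boundary edges of $D$. A ball of radius $O(d)$ in $\mathbb Z^d$ has $e^{O(d)}$ points, so $B_0$ leaves $e^{O(sd)}$ possibilities for $Z_0$.

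To count the sets $B_0$, fix an index $i'\ne i$ for each $i$, and consider the boundary edges $(x,x+e_i)$ in one plane parallel to $e_i$ and $e_{i'}$. They have distinct values of $x_{i'}$, and $x_i-x_{i'}$ strictly decreases as $x_{i'}$ increases. So $B_0$ is determined by the set of triples $(i,\text{plane},x_{i'})$ together with the set of triples $(i,\text{plane},x_i-x_{i'})$. These are at most $2s$ objects out of $3dn^{d-1}$. Taking $\theta=8^{-d}$, we conclude that $Z_0$ has $\exp(O(bd^{-1.5})+\zeta)$ possible values.

Let $B$ be the set of literals within $H_0$-distance $25$ of $Z_0$. Since $|B|\le sd^{O(1)}$, any set of $O(bd^{-2}\ln^3d)$ vertices or edges inside $B$ can be chosen in $\exp(O(bd^{-2}\ln^4d))$ ways. All the sets recorded below are of this kind.

\medskip\noindent\emph{Step 2: a rough approximation.}
The graph that $\Gamma$ defines on $\partial Q'$ has minimum degree at least $cd^2$, so it has a dominating set $X$ of size $O(bd^{-2}\ln d)$. Record $X$, and put $X'=X\cup\Gamma(X)$. Then $\partial Q'\subseteq X'$ and $|X'|=O(b\ln d)$.

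Remove the edges $X'$ from $H_0$, and call the resulting components \emph{pieces}. The set $Q'$ meets each piece in one side of the bipartition. Let $t(U)$ be the number of $H_0$-edges leaving a piece $U$, so that $\sum_Ut(U)\le2|X'|$. Call $U$ \emph{small} if $t(U)<d^2/\ln d$ and $U$ contains at most half of its component of $H_0$.

For a small piece $U$, apply Lemma~\ref{lem:smooth} to the symmetric difference $S$ of $U$ and the set of positive literals. Here $|\partial S|=t(U)$, so (a) forces $\partial S'=\emptyset$. Hence $U$ differs in $O(t(U)/d)$ vertices from a union of components of $H_0$, and therefore $|U|=O(t(U)/d)<\eps d/2$. In particular, every vertex of $U$ lies on an edge of $X'$.

There are $O(bd^{-2}\ln^2d)+\zeta$ other pieces. For each of them we record, with one bit, which of its sides is in $Q'$. Let $S_1$ be the union of these sides. Then $|S_1\triangle Q|=O(b\ln d/d)$, and $S_1\triangle Q$ lies within $H_0$-distance $23$ of $Z_0$.

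\medskip\noindent\emph{Step 3: the container.}
To \emph{prune} a set $S$, repeatedly find some $v\in Q$ with at least $\psi$ neighbors in $S$, record $v$, and remove its neighbors from $S$. At most $|S\setminus Q|/\psi$ literals are recorded, each adjacent to $S\setminus Q$. The resulting set $S^*$ is determined by $S$ and the record. It satisfies $S^*\cap Q=S\cap Q$, and every $v\in Q$ has fewer than $\psi$ neighbors in $S^*$.

Prune $S_1$, and let $S_2\supseteq Q$ be the set of literals with fewer than $\psi$ neighbors in $S_1^*$. Each $v\in S_2\setminus Q$ has at least $\eps d/3$ neighbors $u\notin S_1^*$, and for each of them either $uv\in\partial Q$ or $u\in Q\setminus S_1$. Hence
\[
|S_2\setminus Q|\cdot\eps d/3\le2b+d\,|Q\setminus S_1|=O(b\ln d).
\]
Moreover, as every edge of $\partial Q$ meets $Z$, the set $S_2\setminus Q$ lies within $H_0$-distance $24$ of $Z_0$.

Prune $S_2$, and let $C$ consist of the members of $S_2^*$ with fewer than $\psi$ neighbors in $S_2^*$. Then $Q\subseteq C$, and the two prunings recorded $O(bd^{-2}\ln^3d)$ members of $B$.
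\end{proof}

A \emph{container} is a set $C$ that includes a literal of every point of $V$ and induces maximum degree less than $\psi$ in $H_0$. We attach the following objects to it.
\begin{itemize}
\item $F$ is the set of points with both literals in $C$.
\item $\mathcal M$ is a fixed maximal family of edges of $H[C]$ no two of which share a point of $V$. We put $\mu=|\mathcal M|$, and let $K$ be the set of the $2\mu$ points involved.
\item The \emph{deficit} of $C$ is $\Delta=\Delta(C)=\mu+w(H-C)+\max(0,W-|F|)$.
\item For $y\in V\setminus F$, $y^*$ is the literal of $y$ outside $C$, and $N_F(y)$ is the set of points of $F$ with a literal adjacent in $H$ to $y^*$. We put $N_F(J)=\bigcup_{y\in J}N_F(y)$.
\end{itemize}
A set $J\subseteq V\setminus F$ is \emph{sparse} if there are pairwise disjoint sets $\Pi_y\subseteq N_F(y)$, $y\in J$, such that $\Pi_y$ is joined to $y$ by heavy edges and $|\Pi_y|\ge\deg_0(y^*)-3\sqrt d\ge\eps d/3$. The \emph{defects} of a down-set $D$ are the points $y\in V\setminus F$ with $y^*\in I(D)$. We say that $D$ \emph{fits} $C$ if its defects form a sparse set.

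\begin{lemma}\label{lem:containers}
There is a family $\mathcal C$ of containers such that every down-set fits one of them and $\sum_{C\in\mathcal C}2^{-\Delta(C)/8}\le e^\zeta$. Every $C\in\mathcal C$ either belongs to $\mathcal Q_0$ or has $\Delta(C)\ge cd^{1.2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clean}, the set $Q$ obtained from $D$ is a container, and $D$ fits every container that includes $Q$. (The literals in the sets $\Pi_v$ are all false, so they belong to distinct points.)

Put all of $\mathcal Q_0$ into $\mathcal C$. Each of its members chooses a side in every nontrivial component of $H_0$, so there are at most $2^\zeta$ of them.

For $b>0$, consider a set $C$ from Lemma~\ref{lem:approx} that includes some $Q\in\mathcal Q_b$, and so is a container. If $\mu\ge bd^{-1.3}$, put $C$ into $\mathcal C$. Otherwise put into $\mathcal C$ all $Q\in\mathcal Q_b$ with $Q\subseteq C$. The literals of $C$ whose points are outside $K$ form an independent set, so by maximality such a $Q$ is determined by its literals on $K$. Thus there are at most $2^{4\mu}$ of these sets, and each has $\Delta(Q)\ge w(H-Q)\ge cbd^{-1.1}$ by Lemma~\ref{lem:chain}.

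The contribution of a given $b>0$ to the sum is therefore at most $e^\zeta2^{-bd^{-1.3}/9}$. Both assertions follow, since only $b\ge cd^{2.5}$ can occur.
\end{proof}

\subsection{Counting inside a container}

Fix a container $C$, and put $\Lambda=\Delta+\xi$. Every edge of $H[C]$ has a point in $K$. By Lemma~\ref{lem:chain} and (G2), the edges of $H[C]$ at any one literal have total weight $O(\psi\ln d/d+\sigma)=o(1)$. So $H[C]$ has at most $4d\mu$ edges, and
\begin{equation}\label{eq:inside}
w(H[C])=o(\mu).
\end{equation}

Consider an increasing path in $G$ with $r$ points. All but two of its $2r$ literals are paired up by its $r-1$ edges, and $C$ contains $r+|F\cap\text{path}|$ of these literals. Hence
\begin{equation}\label{eq:path}
|F\cap\text{path}|\le1+\#\{\text{its edges in }H[C]\}-\#\{\text{its edges in }H-C\}.
\end{equation}

\begin{lemma}\label{lem:LYM}
We have $\big||F|-W\big|\le\Lambda$ and $|F|-0.4\mu\le W+\xi-\Delta/3$. Moreover, only $O(dn^2\Lambda)$ points of $F$ lie outside the middle levels.
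\end{lemma}

\begin{proof}
Let $t\in\{1,2\}$ and $s\in[0,W]$. Restrict the random chain to the central levels with $t\ell_k\ge s$, which form an interval, and cut it at the deleted edges. By (G1), every part either avoids $V$ or is a path in $G$. Apply (\ref{eq:path}) to these paths, take expectations, and integrate over $s$. A point of $L_k$ receives mass $\min(t,W/\ell_k)$, and an edge $e$ receives mass between $w(e)$ and $tw(e)$. Thus
\begin{equation}\label{eq:LYM}
\sum_{x\in F}\min(t,W/\ell_{|x|})\le W+t\xi+t\,w(H[C])-w(H-C).
\end{equation}

Put $\delta=W-|F|+\xi+w(H[C])$. The case $t=1$ says that $\delta\ge w(H-C)\ge0$. Also $\delta\ge W-|F|$, so $\Delta\le\mu+2\delta$. Together with (\ref{eq:inside}), this gives the first two assertions. For the third, subtract $|F|$ from both sides of (\ref{eq:LYM}) with $t=2$, and apply Lemma~\ref{lem:levels}.
\end{proof}

For a sparse set $J$ put $\lambda(J)=2^{-|N_F(J)|}(4/3)^{|K\cap(J\cup N_F(J))|}$. Let $\Sigma_C$ be the sum of $\lambda(J)$ over all $J$ that occur as the defect set of a down-set fitting $C$. Let $Y$ be the set of points $y$ for which $\{y\}$ is sparse, and put $T_C=\sum_{y\in Y}2^{-|N_F(y)|}$.

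\begin{lemma}\label{lem:count}
The number of sets $D\cap V$, where $D$ fits $C$, is at most $2^{W+\xi-\Delta/3}\,\Sigma_C$. Furthermore, $\ln\Sigma_C\le(1+e^{-cd})T_C+o(\mu)$.
\end{lemma}

\begin{proof}
The defect set $J$ determines $D$ on $V\setminus F$ and on $N_F(J)$. Decide the other points of $F$ by fair coins. An edge of $\mathcal M$ avoiding $J\cup N_F(J)$ then has both of its literals true with probability at least $1/4$, independently of the other such edges. This never happens for a down-set. So $J$ accounts for at most $2^{|F|}(3/4)^\mu\lambda(J)$ sets. As $3/4<2^{-0.4}$, Lemma~\ref{lem:LYM} gives the first assertion.

Call a sparse set a \emph{cluster} if it is connected when points at distance at most $2$ are joined. Every sparse set splits into its maximal clusters, and $\lambda$ is multiplicative over them. Hence $\ln\Sigma_C\le\sum_S\lambda(S)$, where $S$ ranges over all clusters. A point lies in $d^{O(s)}$ clusters of size $s$, and each of them has $\lambda(S)\le(2/3)^{\eps ds/3}(4/3)^s$. So for every point $y$,
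\begin{equation}\label{eq:cluster}
\sum_{S\ni y}\lambda(S)\le e^{-cd}.
\end{equation}
In particular, the clusters within distance $1$ of $K$ contribute $o(\mu)$.

Let $S$ be any other cluster, and let $y\in S$. Two points have at most two common neighbors, so the disjoint sets $\Pi_{y'}$, $y'\in S\setminus\{y\}$, show that
\[
\lambda(S)=2^{-|N_F(S)|}\le2^{-|N_F(y)|}\,2^{-(|S|-1)\eps d/4}.
\]
These clusters therefore contribute at most $(1+e^{-cd})T_C$.
\end{proof}

It remains to compare $T_C$ with $T$. We begin by showing that a small deficit forces $F$ to be close to a middle level.

\begin{lemma}\label{lem:rigid}
There are a middle level $L$ and a set $E\supseteq K\cup(F\triangle L)$ with $|E|=O(n^2d^3\Lambda)$ for which the following holds. If $y\in Y$ is at distance more than $1$ from $E$, then $y$ lies in a level next to $L$, and $N_F(y)$ is the set of all neighbors of $y$ in $L$.
\end{lemma}

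\begin{proof}
Let $E_0$ consist of the central points outside $V$, together with the ends of all edges that are deleted, in $H[C]$, or in $H-C$. Every edge of $G$ has weight at least $c/(nd)$, so $|E_0|=O(nd\Lambda)$.

Let $x$ and $z=x+e_i-e_j$ be points of a middle level, neither of them in $E_0$, and suppose that $x\in F$. Every edge at $x$ or $z$ lies in $G$ and has exactly one literal in $C$. So $x^-\in C$ gives $(x+e_i)^+\notin C$, and then $z^-\in C$. Passing through $x-e_j$ instead gives $z^+\in C$. Thus $z\in F$.

By Lemma~\ref{lem:cheeger}, each middle level $L$ has $\min(|L\cap F|,|L\setminus F|)=O(n^2d^3\Lambda)$. Recall that $|F|=W+O(\Lambda)$. If this bound holds for $|L\setminus F|$ for some middle level $L$, then it holds for $|F\triangle L|$. If not, then by Lemma~\ref{lem:LYM} it holds for $|F|$, hence for $W$, and so again for $|F\triangle L|$.

Take $E=E_0\cup(F\triangle L)$. For $y$ as in the statement, the set $N_F(y)$ is nonempty and contained in $L$. All neighbors of $y$ in $L$ belong to $F$ and are joined to $y$ in $G$, which completes the proof.
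\end{proof}

\begin{lemma}\label{lem:compare}
$T_C\le(1+O(e^{-cd}))T+o(\Lambda)$.
\end{lemma}

\begin{proof}
Put $\tau=e^{-\eps d/10}$. Each term of $T_C$ is at most $2^{-\eps d/3}$. If $n\le1/\tau$, then Lemma~\ref{lem:rigid} and the symmetry of $\cP$ give
\[
T_C\le T+O(2^{-\eps d/3}n^2d^4\Lambda)=T+o(\Lambda).
\]

Now let $n>1/\tau$. Call a value $t$ \emph{extreme} if $\min(t,n-1-t)<\tau n$, and let $\nu(y)$ be the number of extreme coordinates of $y$. There are at most $4\tau n$ extreme values, all of them outer. So $\nu$ is constant on each box, and $\nu\le\sigma d$ on $V$.

Call an edge \emph{faulty} if it is deleted, or lies in $H[C]$, or lies in $H-C$ and has $\phi\ge\tau/2$. There are $O(d\Lambda/\tau)$ faulty edges, so the points within distance $2$ of them contribute $o(\Lambda)$ to $T_C$. The two lowest and two highest central levels contribute a negligible amount, by Lemma~\ref{lem:trace}. Let $Y'$ be the set of the remaining $y\in Y$ with $y^*=y^+$. Those with $y^*=y^-$ are treated symmetrically.

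Each $y\in Y'$ has a neighbor $x=y-e_i\in F$ along a heavy edge. Let $j\ne i$ be a non-extreme coordinate of $y$, and put $z=y-e_j$. The four edges of the square $y,x,x-e_j,z$ have $\phi\ge\tau/2$ and are not faulty, so each has exactly one literal in $C$. Now $y^+\notin C$ gives $z^-\in C$. Also $x^+\in C$ gives $(x-e_j)^-\notin C$, and then $z^+\in C$. So $z\in N_F(y)$, and we conclude that $|N_F(y)|\ge d-\nu(y)$.

In particular, if $\nu(y)=0$ then all $d$ lower neighbors of $y$ are in $F$. By double counting there are at most $|F|$ such points in $Y'$. Charging each other $y\in Y'$ to the point $x$ above, we get
\[
\sum_{y\in Y'}2^{\nu(y)}\le|F|+d\sum_{x\in F:\,\nu(x)\ge1}2^{\nu(x)}\le|F|+2d\sum_{x\in F}(2^{\nu(x)}-1).
\]
On any line in direction $i$, the points of $V$ whose $i$th coordinate is inner form a heavy path, on which $\nu$ is constant. These paths cover $V$. Applying (\ref{eq:path}) to each of them gives
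\[
\sum_{x\in F}(2^{\nu(x)}-1)\le dn^{d-1}\big((1+4\tau)^d-1\big)+2^{\sigma d}\cdot4d\mu.
\]
Altogether, up to a negligible term, $T_C\le2^{1-d}(1+d^{O(1)}\tau)W+o(\Lambda)$. This suffices, because Lemma~\ref{lem:levels} gives $T\ge2^{-d}(\ell_{m-1}+\ell_{m+1})\ge(1-O(\tau))2^{1-d}W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemmas~\ref{lem:trace}, \ref{lem:containers}, \ref{lem:count} and~\ref{lem:compare}, and since $\xi$ and $\zeta$ are negligible,
\[
A\le2^W e^{(1+O(e^{-cd}))T}\sum_{C\in\mathcal C}2^{-\Delta(C)/4}\le2^W e^{(1+O(e^{-cd}))T}.
\]
The matching lower bound was proved in Subsection~\ref{sub:lower}, and $N_3(d,n)=A+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:fixed}}

Now $n$ is fixed and $\eps=10^{-5}/n$. For large $d$ we have $a=\xi=0$ and $H=H_0$, and $V$ consists of all central points. There are at most $2\binom{d+\lfloor\eps R\rfloor}{d}\le1.1^d$ other points.

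Call an antichain $J\subseteq L_{m-1}\cup L_{m+1}$ \emph{admissible} if there are pairwise disjoint sets $\Pi_y\subseteq N(y)$, $y\in J$, with $|\Pi_y|\ge|N(y)|-3\sqrt d$. Put
\[
\Xi(z)=\sum_{J\text{ admissible}}2^{-|N(J)|}z^{|J|}.
\]
A down-set is \emph{$L_m$-regular} if it satisfies (\ref{eq:regular}) with $J$ admissible, and $L_{R-m}$-regular down-sets are defined in the same way. Each middle level has exactly $2^W\Xi(1)$ regular down-sets. Theorem~\ref{theo:fixed} follows from the next two lemmas.

\begin{lemma}
$A=(\kappa+o(1))2^W\Xi(1)$.
\end{lemma}

\begin{proof}
Let $C\in\mathcal C$, and take $L$ and $E$ from Lemma~\ref{lem:rigid}. In any defect set, the maximal clusters at distance more than $1$ from $E$ together form an antichain that is admissible with respect to $L$. Its $\lambda$-value is its term in $\Xi(1)$. By (\ref{eq:cluster}), the clusters within distance $1$ of $E$ have total $\lambda$-value $o(\Delta)$. Hence $\Sigma_C\le\Xi(1)e^{o(\Delta)}$. By Lemmas~\ref{lem:count} and~\ref{lem:containers}, for any $t$ the containers of deficit at least $t$ account for at most
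\begin{equation}\label{eq:tail}
2^W\Xi(1)\cdot2^{-t/8+O(d)}
\end{equation}
sets $D\cap V$.

Suppose that $D$ fits $C$ and contains a point above the central levels. This point has at least $0.99d$ nonzero coordinates. Lowering $\lfloor d/3\rfloor$ of them by one, we find $1.5^d$ points of $D$ in a single central level at least $d/10$ above $L$. A symmetric chain partition joins these points to $L$ by disjoint increasing paths.

Each of these paths comes within distance $1$ of $E$. Indeed, otherwise its top point is not a defect, by Lemma~\ref{lem:rigid}, and so has its positive literal in $C$. The path has no edge in $H[C]$, so every lower point on it has only its positive literal in $C$. Its bottom point would then be in $L\setminus F\subseteq E$, a contradiction.

It follows that $\Delta\ge1.2^d$, and the same holds if $D$ omits a point below the central levels. There are at most $2^{1.1^d}$ choices for $D\setminus V$, so by (\ref{eq:tail}) all such down-sets number $o(2^W\Xi(1))$.

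Every other down-set is determined by $D\cap V$. By (\ref{eq:tail}) we may also discard the containers with $\Delta\ge d^{1.1}$. The remaining ones belong to $\mathcal Q_0$, so for each of them $F$ is a union of central levels. These levels are exponentially large while $|F\triangle L|=d^{O(1)}$, so $F=L$. The points above $L$ then have only their negative literals in $C$, and those below $L$ only their positive ones. Thus every remaining down-set that fits $C$ is $L$-regular.

Finally, let $\kappa=2$. A down-set that is regular for both middle levels is determined by $D\cap L_{m+1}$ and $L_m\setminus D$. By admissibility each of these sets has at most $3W/d$ points, so there are only $2^{o(W)}$ such down-sets.
\end{proof}

\begin{lemma}
$\ln\Xi(1)=T_1+\cdots+T_h+o(1)$.
\end{lemma}

\begin{proof}
Call a nonempty admissible set a \emph{polymer} if it is connected when points with a common neighbor in $L_m$ are joined. Call two polymers $S,S'$ \emph{compatible} if $N(S)\cap N(S')=\emptyset$. Then $\Xi(z)$ is the sum, over all families of pairwise compatible polymers, of the product of the weights $u(S)=2^{-|N(S)|}z^{|S|}$.

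We use the theorem of Koteck\'y and Preiss~\cite{KP} in the following form. Suppose that for every polymer $S$ the sum of $|u(S')|e^{|S'|}$ over the polymers $S'$ incompatible with $S$ is at most $|S|$. Then the expansion of $\ln\Xi$ in the weights converges absolutely, and its terms involving a polymer incompatible with $S$ have total absolute value at most $|S|$.

For $|z|\le\rho=2^{d/2-4\sqrt d}$ we have $|u(S)|\le2^{-\sqrt d|S|}$. A point lies in $d^{O(s)}$ polymers of size $s$, so the hypothesis holds. Summing over the singletons $S$ shows that $\ln\Xi(z)$ is analytic and bounded by $n^d$ on this disc. By Cauchy's estimate, its coefficients beyond $z^h$ have total absolute value at most $2n^d\rho^{-h-1}$. This is $o(1)$, since $h+1>2\log_2n$. Every antichain of at most $h$ points in $L_{m-1}\cup L_{m+1}$ is admissible, so the first $h$ coefficients are $T_1,\ldots,T_h$.
\end{proof}

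\section{$4$-Uniform Hypergraphs}\label{sec:four}

In this section all asymptotic notation refers to $n\to\infty$. Identify $\mathcal L=L(n,n)$ with the $0/1$-strings of length $2n$ having $n$ ones. One moves up an edge by replacing $10$, in positions $i$ and $i+1$, by $01$. The rank $r(x)$ is the number of pairs consisting of a zero followed, not necessarily immediately, by a one.

By a theorem of Mann and Whitney~\cite{MW}, the rank of a uniform string is asymptotically normal, with mean $n^2/2$ and variance $v=n^2(2n+1)/12$. Put
\[
M=\frac{|\mathcal L|}{\sqrt{2\pi v}}\sim\frac{\sqrt3}{\pi}\cdot\frac{4^n}{n^2}.
\]
Give an edge at positions $i,i+1$ the flow $3i(2n-i)/n^3=O(1/n)$. Up to scaling, these are the weights in Proctor's proof~\cite{Pr} of the Sperner property of $\mathcal L$. Let $f^+(x)$ and $f^-(x)$ be the total flow leaving and entering $x$. Summation by parts gives
\begin{equation}\label{eq:div}
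f^+(x)-f^-(x)=\frac3{n^3}\sum_ii(2n-i)(x_i-x_{i+1})=\frac3{n^3}\big(n^2-2r(x)\big).
\end{equation}
Call $x$ \emph{typical} if $f^+(x)$ and $f^-(x)$ are both within $n^{-1/4}$ of $1$. For independent fair bits, $f^+$ and $f^-$ have mean $1+O(n^{-2})$, and each bit affects them by $O(1/n)$. By the bounded differences inequality, at most $e^{-\Omega(\sqrt n)}|\mathcal L|=o(M)$ strings of $\mathcal L$ are atypical.

\begin{lemma}\label{lem:super}
If a set $S$ of typical strings contains $e(S)$ comparable pairs, then for $j\in\{1,2\}$,
\[
|S|\le(j+o(1))M+O(n^{-j})\,e(S).
\]
\end{lemma}

\begin{proof}
Put $f=\max(f^+,f^-)$. Start random increasing paths at each $x$, with total mass $f(x)-f^-(x)$. A path at $x$ continues along an edge with probability equal to the flow of that edge divided by $f(x)$, and otherwise stops. By induction on the rank, the mass of the paths through $x$ is $f(x)$. By (\ref{eq:div}) and asymptotic normality, the total mass is
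\[
(1+o(1))\,3n^{-3}|\mathcal L|\sqrt{2v/\pi}=(1+o(1))M.
\]
Cut the paths by removing their atypical points. The total mass remains $(1+o(1))M$.

Let $x<y$ have ranks differing by at least $j$. Condition on the point of the path that lies $j$ ranks below $y$. There are at most two routes from it to $y$, and each step from a typical point has probability $O(1/n)$. So the paths containing both $x$ and $y$ have mass $O(n^{-j})$. A path with $t$ points in $S$ contains at least $t-j$ such pairs from $S$, and integrating over the paths gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:four}]
By asymptotic normality and the pigeonhole principle, some level of $\mathcal L$ has at least $(1-o(1))M$ strings. Its subsets give the lower bound.

For the upper bound, fix $\delta>0$. By Lemma~\ref{lem:super}, the comparability graph on a set $S$ of typical strings has average degree $\Omega(n^2)$ if $|S|\ge3M$, and $\Omega(\delta n)$ if $|S|\ge(1+\delta)M$.

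Given an antichain $I$, run the algorithm of Kleitman and Winston~\cite{KW}, starting with $S$ equal to the set of all typical strings. While $|S|\ge(1+\delta)M$, remove from $S$ the first vertex of maximum degree, in some fixed order. If that vertex lies in $I$, record it and remove its neighbors as well.

The record has $O(|\mathcal L|/n^2+M/(\delta n))=O(M/\sqrt n)$ members. As $|\mathcal L|=O(n^{3/2}M)$, it has $2^{o(M)}$ possible values. It determines the final set $S$, and every unrecorded typical member of $I$ lies in $S$. So $\mathcal L$ has at most $2^{(1+\delta+o(1))M}$ antichains, and $\delta$ was arbitrary.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:end}

\paragraph{Growing $n$:}
Theorem~\ref{theo:fixed} is proved for fixed $n$ only. How quickly may $n$ grow with $d$ before a typical down-set stops being regular for a middle level? Edges next to a face of the grid have weight of order only $1/(nd)$, so we expect regularity to fail once $n$ is a large enough exponential in $d$.

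\paragraph{Fixed $d$:}
Theorem~\ref{theo:main} determines $n^{1-d}\ln N_3(d,n)$, for all $n$, up to a relative error that is exponentially small in $d$. It does not give the exact leading constant as $n\to\infty$ for any particular $d\ge4$.

\paragraph{Larger uniformity:}
By~\cite{MS}, $N_k(d,n)-1$ counts the antichains in the poset obtained from $\cP$ by passing $k-3$ times to the lattice of down-sets. Is $\log_2N_k(d,n)$ asymptotic to the width of that poset, as $n\to\infty$, for every fixed $k\ge4$ and $d\ge2$? The proof of Theorem~\ref{theo:four} gives the case $k=4$, $d=2$.

\end{document}
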